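\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}{\widetilde}
\newcommand{\std}{\rho_{\mathrm{std}}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The equivariant slice genus of negative amphichiral knots]{The optimal degree bound for the equivariant slice genus of negative amphichiral knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a strongly negative amphichiral knot whose Alexander polynomial has degree $2d$ has equivariant topological slice genus at most $2d$ if $d$ is even and at most $2d+1$ if $d$ is odd, and that this bound is attained for every $d$. We also determine, in terms of a twisted Blanchfield pairing, the genera of the equivariant surfaces with infinite cyclic group.
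\end{abstract}
\maketitle

\section{Introduction}

Freedman's theorem that Alexander polynomial one knots are topologically slice \cite{FQ} is the first case of a general bound due to Feller \cite{Fel}: if $\deg \Delta_K = 2d$, then $K$ bounds a locally flat surface of genus at most $d$ in $B^4$. Here and below, the degree of a Laurent polynomial is the difference between its highest and lowest exponents. Feller and Lewark \cite{FL} went on to show that the minimal genus of a surface whose complement has infinite cyclic fundamental group is determined by the Blanchfield pairing.

For strongly negative amphichiral knots, Boyle and Chen \cite[Theorem 1.2]{BC} proved the equivariant version of Freedman's theorem, and Boyle, Chen and Conway \cite{BCC} showed that the involution of $B^4$ in that result can be taken to be linear. Boyle and Chen asked whether the degree of the Alexander polynomial bounds the equivariant slice genus in general \cite[Question 1.6]{BC}. In this paper we find the best possible bound in every degree.

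Let $\std(x_1,x_2,x_3,x_4) = (x_1,-x_2,-x_3,-x_4)$ be the \emph{standard involution} of $B^4$, and let $\rho$ be its restriction to $S^3$. Up to conjugacy, $\rho$ is the only smooth involution of $S^3$ with exactly two fixed points \cite{Liv}.

\begin{definition}
A \emph{strongly negative amphichiral knot} $(K,\rho)$ is a smooth $\rho$-invariant knot $K$ containing both fixed points. An \emph{equivariant surface} for $K$ is a connected, oriented, locally flat, properly embedded surface $F \subset B^4$ with $\partial F = K$ which is invariant under some locally linear involution extending $\rho$. It is a \emph{$\Z$-surface} if $\pi_1(B^4 \setminus F) \cong \Z$. We write $\wt g_4(K)$ for the minimal genus of an equivariant surface.
\end{definition}

\begin{theorem}\label{thm:main}
Let $N(d) = 2d$ for even $d \geq 0$, and let $N(d) = 2d+1$ for odd $d$.
\begin{enumerate}
\item Every strongly negative amphichiral knot $(K,\rho)$ with $\deg\Delta_K = 2d$ bounds a $\std$-invariant $\Z$-surface of genus at most $N(d)$. In particular, $\wt g_4(K) \leq N(d)$.
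\item For every $d$ there is a strongly negative amphichiral knot $(K,\rho)$ with $\deg \Delta_K = 2d$ and $\wt g_4(K) = N(d)$.
\end{enumerate}
\end{theorem}

The case $d=0$ is the result of \cite{BC,BCC}. Part (2) answers the question of Boyle and Chen in the negative, whether the proposed bound is read as $d$ or as $2d$. Part (1) also gives $\wt g_4(K) \leq 2g(K)+1$, where $g(K)$ is the Seifert genus, even though $K$ has no invariant Seifert surface.

We deduce part (1) from an exact criterion. The symmetry provides a square root $s$ of the deck transformation $t$ of the infinite cyclic cover. This makes the Alexander module $H_K$ a module over
\[
\Lambda = \Z[s^{\pm 1}], \qquad \text{with involution } \bar s = -s^{-1}.
\]
The order of this module is the factor of $\Delta_K(s^2)$ studied in \cite{HK,BCh}. The module carries a Hermitian pairing $\lambda_K \colon H_K \times H_K \to \Q(s)/\Lambda$; see Section \ref{sec:pairing}.

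\begin{theorem}\label{thm:Z}
For a strongly negative amphichiral knot $(K,\rho)$ and $g \geq 0$, the following are equivalent.
\begin{enumerate}
\item[(a)] $K$ bounds a $\std$-invariant $\Z$-surface of genus $g$.
\item[(b)] $K$ bounds an equivariant $\Z$-surface of genus $g$.
\item[(c)] $\lambda_K$ is presented by a Hermitian $g \times g$ matrix over $\Lambda$.
\end{enumerate}
\end{theorem}

This is an equivariant counterpart of the theorem of Feller and Lewark, which in turn builds on work of Borodzik and Friedl \cite{BF}. No signature condition appears in our setting. To construct the surfaces, we adapt the realization method of Conway, Piccirillo and Powell \cite{CPP} to non-orientable manifolds, using the surgery argument of \cite{BC}. The results of \cite{BCC} are used only to see that the resulting involution is standard.

Given Theorem \ref{thm:Z}, the upper bound is a problem about small presentations of $\lambda_K$, which we reduce to the existence of certain integral quadratic forms. For the lower bound we use the order four lift of $\rho$ to the double branched cover, as in work of Boyle and Issa \cite{BI}. We combine it with Casson--Gordon signatures of symmetric satellites, as in Miller's construction of amphichiral knots with large 4-genus \cite{Mil}.

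\subsection{Examples}
Let $z = s - s^{-1}$. The knots in Theorem \ref{thm:main}(2) have Alexander module $(\coker A_1)^d$, where
\begin{equation}\label{eq:A}
A_1 = \begin{pmatrix} 2+3z & 1-3zs^{-1} & 0 \\ 1+3zs & -2z & -1 \\ 0 & -1 & -3 \end{pmatrix}, \qquad \det A_1 = 1+9z.
\end{equation}
For $d=1$ we get a knot with $\Delta_K = -81t+163-81t^{-1}$. Its topological slice genus is at most one by Feller's theorem, but $\wt g_4(K) = 3$.

For individual knots, Theorem \ref{thm:Z} can be much stronger than Theorem \ref{thm:main}. By Lemma \ref{lem:realize}, every $1 \times 1$ matrix $(f(z))$ with $f \in \Z[z]$ and $f(0)=1$ presents $\lambda_K$ for some $K$. These knots bound equivariant surfaces of genus one, while $\deg \Delta_K = 2\deg f$.

\subsection{Open questions}
By Theorem \ref{thm:Z}, the number of generators of $H_K$ over $\Lambda$ is a lower bound for the genus of an equivariant $\Z$-surface. The example above with $d=1$ suggests asking how large the difference can be.

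\begin{question}
Is the minimal genus of an equivariant $\Z$-surface bounded above by a function of the number of generators of $H_K$?
\end{question}

Our surfaces come from topological surgery, so we do not know the answer to the following.

\begin{question}
Is the smooth equivariant slice genus of a strongly negative amphichiral knot bounded above by a function of its Seifert genus?
\end{question}

\subsection{Organization}
Section \ref{sec:background} fixes conventions and recalls the results we use. We prove Theorem \ref{thm:Z} in Section \ref{sec:Z}, and the two parts of Theorem \ref{thm:main} in Sections \ref{sec:upper} and \ref{sec:lower}.

\section{Background}\label{sec:background}

\subsection{Hermitian pairings}
We keep the notation $t = s^2$ and $z = s-s^{-1} = \bar z$. The elements of $\Lambda$ fixed by the involution are the integer combinations of $1$ and the elements $s^k + \bar s^k$. Pairings are conjugate-linear in the first variable, and $A^*$ denotes the conjugate transpose of $A$. A Hermitian matrix $A$ over $\Lambda$ with $\det A \neq 0$ defines a nondegenerate pairing
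\[
\lambda_A(x,y) = x^*A^{-1}y \in \Q(s)/\Lambda
\]
on $\coker A$. We say that $A$ \emph{presents} any pairing isometric to $\lambda_A$. We use the same language for symmetric matrices over $\Z$ or the $p$-adic integers $\Z_p$.

Since $\bar s s = -1$ and $\overline{(1+s)}(1+s) = z$, every Hermitian pairing $\lambda$ satisfies
\begin{equation}\label{eq:norms}
\lambda \cong -\lambda, \qquad\text{and}\qquad \lambda \cong z\lambda \ \text{ if $z$ acts invertibly on the module.}
\end{equation}

\subsection{The twisted Blanchfield pairing}\label{sec:pairing}
A \emph{twisted manifold} is a compact connected manifold $Y$ with an epimorphism $\varphi\colon \pi_1(Y) \to \Z$ whose reduction modulo $2$ is $w_1(Y)$. Its infinite cyclic cover $\wt Y$ is orientable, and the generating deck transformation $s$ reverses orientation.

Suppose that $Y$ is 3-dimensional and that $H_*(\wt Y)$ is $\Lambda$-torsion. Let $a,b$ be 1-cycles in $\wt Y$ with disjoint images in $Y$, and write $pb = \partial D$ with $0 \neq p \in \Lambda$. Then
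\[
\lk(a,b) = \frac1p \sum_k (a \cdot s^{-k}D)\, s^k \in \Q(s)
\]
is well defined, sesquilinear and Hermitian. It induces the Blanchfield pairing $\lambda_Y$ on $H_1(\wt Y)$, with values in $\Q(s)/\Lambda$. A framed link in $Y$ on whose components $\varphi$ vanishes has, after a choice of lifts, a Hermitian linking matrix over $\Q(s)$. If $Y$ is closed, then $\varphi$ is dual to a connected two-sided surface $S \subset Y$, which is orientable and lifts to $\wt Y$.

Now let $(K,\rho)$ be strongly negative amphichiral. Choose a tubular neighborhood $K \times D^2$ on which $\rho$ is the product of a reflection of $K$ and $-1$. This framing is preserved by an orientation-reversing map, so it is the Seifert framing. The involution acts freely on the exterior $E$ and rotates the meridian over each fixed point by $\pi$. Hence it has a lift $s$ to the infinite cyclic cover $\wt E$ with $s^2 = t$, and $E/\rho$ is a twisted manifold. We set $H_K = H_1(\wt E)$ and $\lambda_K = \lambda_{E/\rho}$. Since $t-1$ acts invertibly on $H_K$, so do $s \pm 1$ and $z$.

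\subsection{Standard involutions}
We need the following two results of Boyle, Chen and Conway.

\begin{theorem}[{\cite[Theorems 1.1 and 1.4]{BCC}}]\label{thm:BCC}
A locally linear involution of $S^4$ whose fixed-point set is a circle with an equivariant tubular neighborhood is conjugate to the linear involution fixing a circle. For this linear involution, any equivariant locally flat embedding of $(S^3,\rho)$ divides $S^4$ into two pieces, each equivariantly homeomorphic to $(B^4,\std)$.
\end{theorem}

\subsection{Casson--Gordon signatures}\label{sec:CG}
Let $\Sigma$ be the double branched cover of a knot $K$, and let $\chi\colon H_1(\Sigma) \to \C^\times$ have prime order. Together with the infinite cyclic cover, $\chi$ defines a $\C(w)$-coefficient system on the double cover of the $0$-surgery on $K$. Suppose this double cover bounds an oriented 4-manifold $Z$ over which the homomorphism to $\Z$ extends, and over which $\chi$ extends to a character of finite order. Then the Casson--Gordon signature $\sigma(K,\chi) = \sigma_1\tau(K,\chi)$ is the averaged signature at $w=1$ of the intersection form on $H_2(Z;\C(w))$, minus the signature of $Z$ \cite{CG}.

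Let $\eta$ be an unknot disjoint from $K$ with linking number zero, and let $K'$ be obtained by replacing a neighborhood of $\eta$ with the exterior of a knot $J$, so that the ambient manifold is again $S^3$. This operation is called \emph{infection}. It does not change the Alexander module or $H_1(\Sigma)$. With suitable sign conventions, Litherland's formula \cite{Lit} reads
\begin{equation}\label{eq:Lit}
\sigma(K',\chi) = \sigma(K,\chi) + 2\sigma_J(\chi(\wt\eta)),
\end{equation}
where $\wt \eta$ is a lift of $\eta$ to $\Sigma$ and $\sigma_J$ is the Levine--Tristram signature function.

\section{Proof of Theorem \ref{thm:Z}}\label{sec:Z}

We will build the quotient of the surface exterior, starting from its boundary. The first two lemmas produce a filling with the right fundamental group and Euler characteristic.

\begin{lemma}\label{lem:surgery}
Let $Y$ be a closed twisted 3-manifold such that $\lambda_Y$ is presented by a Hermitian $g \times g$ matrix $B$. Then there is a $g$-component framed link, with $\varphi$ vanishing on each component, on which surgery gives a twisted manifold $Y'$ with $H_1(\wt Y') = 0$.
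\end{lemma}
\begin{proof}
Choose a framed link whose lifts $c_1,\dots,c_g$ represent the standard generators of $\coker B$. Its linking matrix differs from $B^{-1}$ by a Hermitian matrix over $\Lambda$. Introducing a clasp between the $j$-th and $k$-th components along a suitable arc changes the $(j,k)$ entry by any chosen $\pm s^a$ if $j \neq k$, and by $\pm(s^a + \bar s^a)$ if $j=k$. Changing a framing changes a diagonal entry by $\pm 1$. So we may assume that the linking matrix equals $B^{-1}$.

Let $Y_0$ be the link exterior, and let $\mu, l \colon \Lambda^g \to H_1(\wt Y_0)$ be given by the meridians and the framing curves. Their images generate $H_1(\wt Y_0)$. Linking with the $c_j$ defines a map $H_1(\wt Y_0) \to \Q(s)^g$ which sends $\mu(v)$ to $v$ and $l(v)$ to $B^{-1}v$. For $v \in \Lambda^g$, the class $l(Bv)$ vanishes in $H_1(\wt Y)$, so it equals $\mu(v')$ for some $v'$. Taking linking numbers gives $v'=v$. Hence $l$ is onto, and $H_1(\wt Y') = \coker l = 0$.
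\end{proof}

The next lemma is proved in \cite{BC} for the quotient of a $0$-surgery. The same argument works in general, once we know that an Arf invariant vanishes.

\begin{lemma}\label{lem:circle}
A closed twisted 3-manifold $Y$ with $H_1(\wt Y) = 0$ bounds a twisted topological 4-manifold $V$ for which $\varphi$ is induced by a homotopy equivalence $V \to S^1$.
\end{lemma}
\begin{proof}
Choose a $Pin^-$ structure on $Y$; every 3-manifold has one \cite{KT}. It induces spin structures on $\wt Y$ and on a connected dual surface $S$. Let $q$ be the associated quadratic form on $H_1(S;\F_2)$. A lift of $S$ divides $\wt Y$ into two halves. Since $H_1(\wt Y)=0$, the group $H_1(S)$ is the sum of the kernels of its maps to the homology of the two halves. The form $q$ vanishes on the mod $2$ reduction of each kernel. These two isotropic subspaces span $H_1(S;\F_2)$, so each has half the dimension, and $q$ has Arf invariant zero.

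Thus $S$ bounds a spin handlebody. Attach the product of this handlebody with an interval to $Y \times [0,1]$, along a neighborhood of $S \times \{1\}$. The new boundary component is spin and $\varphi$ vanishes on it, so we may cap it off with a simply connected spin 4-manifold. This gives a twisted $Pin^-$ manifold $V_0$ bounded by $Y$. After surgery on finitely many circles normally generating $\ker \varphi$, framed compatibly with the $Pin^-$ structure, we may assume $\pi_1(V_0) = \Z$.

We have $H_j(\wt V_0,\wt Y) = 0$ for $j \leq 1$, so duality identifies $\pi_2(V_0) = H_2(\wt V_0)$ with the conjugate of $\Hom_\Lambda(H_2(\wt V_0,\wt Y),\Lambda)$. The dual of a finitely generated $\Lambda$-module is projective, because $\Lambda$ has global dimension two, and hence free \cite{Swa}. As $H_2(\wt Y)$ is torsion and $H_1(\wt Y)=0$, the map $H_2(\wt V_0) \to H_2(\wt V_0,\wt Y)$ is an isomorphism. So the intersection form is nonsingular. The $Pin^-$ structure allows us to represent every class by a framed immersed sphere, and self-intersections give a quadratic refinement.

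The resulting class lies in $L_4(\Lambda) \cong \Z/2$, which is generated by the $E_8$ form \cite[Section 13A]{Wall}. After connected sum with copies of $S^2 \times S^2$, and with the $E_8$ manifold if necessary, the form is hyperbolic. The sphere embedding theorem \cite[Theorem 5.1A]{FQ} now lets us do surgery to obtain $V$ with $\pi_1(V) = \Z$ and $\pi_2(V) = 0$. Finally $H_3(\wt V) \cong H^1(V,Y;\Lambda) = 0$, so $\wt V$ is contractible.
\end{proof}

Next we choose the surface. By a \emph{reflection surface} we mean a compact connected oriented surface $F$ with one boundary component, together with a smooth orientation-reversing involution whose fixed-point set is a single arc. We let $s$ act on $H_1(F)$ by this involution, so that $H_1(F)$ is a module over $\Lambda/z = \Z[s]/(s^2-1)$. It has the Hermitian form
\[
h_F(a,b) = a \cdot sb + (a \cdot b)s \in \Lambda/z.
\]
The following is a case of the classification of anti-symplectic involutions, which goes back to Comessatti \cite{Com}.

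\begin{lemma}\label{lem:surface}
Let $A$ be a Hermitian $g \times g$ matrix which is invertible modulo $z$. There is a reflection surface $F$ of genus $g$ such that $h_F$ is isometric to the form $x^*Ay$ on $M = (\Lambda/z)^g$.
\end{lemma}
\begin{proof}
Let $\beta(x,y)$ be the coefficient of $s$ in $x^*Ay \in \Lambda/z$. Then $\beta$ is a unimodular skew form over $\Z$, we have $\beta(sx,sy) = -\beta(x,y)$, and $x^*Ay = \beta(x,sy)+\beta(x,y)s$. So it suffices to realize the triple $(M,\beta,s)$.

Since $M$ is free over $\Lambda/z$, the fixed sublattice of $s$ is $(1+s)M$. It is a Lagrangian summand. Extend a basis $a_j$ of it to a symplectic basis $a_j,b_j$. Then $sb_j = -b_j + \sum_k m_{jk}a_k$, where the matrix $(m_{jk})$ is symmetric. This matrix is invertible modulo $2$, because the elements $(1+s)a_j$ and $(1+s)b_j$ span the fixed sublattice. Changing the basis lets us alter it by any integral congruence and by twice any symmetric matrix. Now $GL_g(\Z) \to GL_g(\F_2)$ is onto, and a nonsingular symmetric form over $\F_2$ is determined by its rank and by whether it is alternating. Hence $(M,\beta,s)$ is determined by $g$ and by whether $\beta(x,sx)$ is always even. In the latter case $g$ is even.

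Let $F_0$ be a compact surface with one boundary component and $b_1(F_0)=g$, chosen to be orientable exactly when $\beta(x,sx)$ is always even. Form $F$ from the orientation double cover of $F_0$ by identifying the two lifts of an arc in $\partial F_0$. This is a reflection surface of genus $g$. It is equivariantly homotopy equivalent to a wedge of $g$ pairs of interchanged circles, so $H_1(F)$ is free over $\Lambda/z$. Modulo $2$, the number $x \cdot sx$ equals the intersection number of $x$ with the fixed arc, since the remaining intersection points come in pairs. It is therefore always even exactly when the fixed arc separates $F$, that is, when $F_0$ is orientable.
\end{proof}

For a reflection surface $F$, give $F \times D^2$ the product of the involution of $F$ with $-1$. Identify $\partial F \times D^2$ equivariantly with our tubular neighborhood of $K$. We obtain a free involution of $E \cup (F \times S^1)$, whose quotient is a closed twisted 3-manifold $Y_F$.

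\begin{lemma}\label{lem:boundary}
We have $\lambda_{Y_F} \cong \lambda_K \oplus z^{-1}h_F$. If $A$ presents $\lambda_K$ and $F$ is as in Lemma \ref{lem:surface}, then $zA$ presents $\lambda_{Y_F}$.
\end{lemma}
\begin{proof}
The cover $\wt Y_F$ is the union of $\wt E$ and $F \times \R$ along $\partial F \times \R$, and $\partial F$ is null-homologous in both pieces. So $H_1(\wt Y_F) = H_K \oplus H_1(F)$. Linking numbers can be computed inside each piece, so this sum is orthogonal. For a cycle $b$ in $F$, the cycle $(s^2-1)b$ bounds $b \times [0,2\pi]$ up to sign. A cycle $a$ in $F \times \{\varepsilon\}$ meets two translates of this chain, and we find
\[
\lambda_{Y_F}(a,b) = \pm\frac{a\cdot b + (a \cdot sb)s}{s^2-1} = \pm \frac{h_F(a,b)}{z}.
\]
The sign is irrelevant by \eqref{eq:norms}.

If $A$ presents $\lambda_K$, then $z$ acts invertibly on $\coker A$, so $A$ is invertible modulo $z$. The map $(x,y) \mapsto zx+Ay$ is therefore an isomorphism $\coker A \oplus (\Lambda/z)^g \to \coker(zA)$. It pulls $\lambda_{zA}$ back to the orthogonal sum of $z\lambda_A$ and the pairing $z^{-1}x^*Ay$. Now apply \eqref{eq:norms}.
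\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Z}]
Clearly (a) implies (b).

\emph{(c) implies (a).} Let $A$ be a Hermitian $g \times g$ matrix presenting $\lambda_K$, and choose $F$ by Lemma \ref{lem:surface}. By Lemmas \ref{lem:boundary} and \ref{lem:surgery}, we can attach $g$ two-handles to $Y_F \times [0,1]$ to get a twisted cobordism from $Y_F$ to a manifold $Y'$ with $H_1(\wt Y')=0$. Cap off $Y'$ using Lemma \ref{lem:circle}, and call the result $V$. Turning the cobordism over, $V$ is obtained from a homotopy circle by attaching $g$ two-handles along null-homotopic curves. So $\pi_1(V) = \Z$, and $V$ has Euler characteristic $g$.

The orientation double cover $X$ of $V$ has boundary $E \cup (F \times S^1)$, and $\pi_1(X)\cong\Z$ is generated by the $S^1$ factor. Hence $Z = X \cup (F \times D^2)$ is simply connected, with boundary $S^3$ and Euler characteristic $2g+(1-2g) = 1$. By Freedman's theorem $Z$ is homeomorphic to $B^4$. The deck transformation of $X$ and the involution of $F \times D^2$ combine to give a locally linear involution of $Z$ extending $\rho$, and $F \times \{0\}$ is an invariant $\Z$-surface bounded by $K$.

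It remains to standardize the involution, which we do as in \cite{BCC}. The involution of $Z \cup_{S^3} (B^4,\std)$ fixes a circle. It is smooth near this circle, so the circle has an equivariant tubular neighborhood. By Theorem \ref{thm:BCC}, there is an equivariant homeomorphism $Z \to (B^4,\std)$. Composing with the cone on the inverse of its boundary map, we may assume that it is the identity on $S^3$. The image of $F \times \{0\}$ is the required surface.

\emph{(b) implies (c).} Let $F$ be an equivariant $\Z$-surface of genus $g$, and let $U = B^4 \setminus F$. We do not assume that $F$ has an invariant tubular neighborhood. The map $s$ on $\wt E$ extends to an orientation-reversing lift of the involution to the universal cover $\wt U$, again with $s^2 = t$. So $M = H_2(\wt U)$ is a $\Lambda$-module with the Hermitian form $\langle x,y\rangle = \sum_k (x \cdot s^{-k}y)s^k$.

Let $R = \Z[t^{\pm1}]$. The even part of $\langle\,,\rangle$ is the usual $R$-valued intersection form, about which the following is known \cite[Sections 3 and 5]{CP}. The module $M$ is free of rank $2g$ over $R$, and the form is nondegenerate. If $M^\# \subset M \otimes_R \Q(t)$ is the dual lattice, then
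\[
M^\#/M \cong H_K \oplus \Z^{2g},
\]
with $t$ acting trivially on $\Z^{2g}$. The linking pairing induced on the summand $H_K$ is, up to sign, the ordinary Blanchfield pairing of $K$.

The inclusion of $H_K$ in $M^\#/M$ comes from the exact sequence $0 \to M \to H_2(\wt U,\wt E) \to H_K \to 0$, so it is $\Lambda$-linear. A sesquilinear pairing over $\Lambda$ is determined by its even part and the action of $s$. Hence $M^\#$ is also the dual lattice for $\langle\,,\rangle$, and $\langle\,,\rangle$ induces $\pm\lambda_K$ on $H_K$. Moreover $M$ is the conjugate dual of the $\Lambda$-module $M^\#$, so it is free over $\Lambda$, of rank $g$.

Let $B$ be a Gram matrix for $\langle\,,\rangle$, so that $\coker B = M^\#/M$. The quotient of $\coker B$ by $z$ is $\Z^{2g}$, and so is $(\Lambda/z)^g$. Thus $B \equiv 0$ modulo $z$, and $B = zA$ with $A$ Hermitian. Finally $H_K = z\coker B \cong \coker A$, and the pairing induced on this submodule is $z\lambda_A$. By \eqref{eq:norms}, $A$ presents $\lambda_K$.
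\end{proof}

\section{Proof of Theorem \ref{thm:main}(1)}\label{sec:upper}

We begin with a substitute for a nonsingular Seifert matrix. The reduction step in its proof is modeled on Trotter's \cite{Tro}.

\begin{lemma}\label{lem:lattice}
Let $\deg \Delta_K = 2d$. There is a lattice $\Gamma$ of rank $2d$, with a unimodular skew form $\omega$ and an endomorphism $e$, with the following properties.
\begin{enumerate}
\item The map $u = 2e-1$ satisfies $\omega(ux,uy) = -\omega(x,y)$. Equivalently,
\begin{equation}\label{eq:e}
\omega(ex,ey) + \omega((e-1)x,(e-1)y) = 0.
\end{equation}
\item $H_K$ is the cokernel of $P = 1+(s-1)e$ on $\Lambda \otimes \Gamma$, and $\lambda_K(x,y) = \omega(x,seP^{-1}y)$, where $\omega$ is extended sesquilinearly.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y = Y_F$ with $F$ a disk, so that $\lambda_Y \cong \lambda_K$. Take a connected dual surface $S$, lift it to $\wt Y$, and let $C$ be the region between $S$ and $sS$. Let $\Gamma = H_1(S)$ with its intersection form $\omega$. Let $i_0,i_1\colon \Gamma \to H_1(C)$ send $x$ to the classes of $x$ and $sx$. By Mayer--Vietoris, $H_K$ is the cokernel of $si_0 - i_1$.

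Since $H_K/(s-1)H_K = 0$, the map $i_0-i_1$ is onto. The rank of $H_1(C)$ is at least half the rank of $H_1(\partial C)$, so $i_0-i_1$ is an isomorphism. Use it to identify $H_1(C)$ with $\Gamma$, and write $i_0 = e$ and $i_1 = e-1$. Then $si_0-i_1 = P$. The map $\Lambda \otimes \Gamma \to H_K$ induced by the inclusion of $S$ is the quotient map followed by $e$, and $e$ acts on $\coker P$ as the automorphism $(1-s)^{-1}$. So this map is also onto, with kernel the image of $P$. From now on we use it to identify $\coker P$ with $H_K$.

For $y \in \Gamma$, the cycle $Py = (1-e)y + s(ey)$ in $\partial C$ bounds a surface $D_y \subset C$. Any two such cycles have intersection number zero in $\partial C$. The boundary orientation of $\partial C$ restricts to opposite signs on the two homologous surfaces $S$ and $sS$, and $s$ reverses orientation, so the two components contribute with the same sign. This gives \eqref{eq:e}.

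Now let $x^+$ be $x \in \Gamma$ pushed slightly into $C$. It meets no translate of $D_y$ other than $D_y$ itself, so $\lk(x^+,Py) = \pm\omega(x,(1-e)y)$. Hence $\lambda_K(x,y) = \pm\omega(x,(1-e)P^{-1}y)$. Since $(1-e)+se = P$, we obtain the formula in (2) for one of the two orientations of $S$.

It remains to reduce the rank. Suppose that $ev=0$ for a primitive vector $v$. Then $uv=-v$, so $\omega(v,ex) = \omega(v,x)$ for all $x$. Thus $e$ preserves $v^\perp$ and is the identity on $\Gamma/v^\perp$. The map $P$ acts as $1$ on $\Lambda v$ and as $s$ on $\Lambda \otimes (\Gamma/v^\perp)$. So replacing $\Gamma$ by $v^\perp/\Z v$ preserves (1) and (2). We may therefore assume that $\det e \neq 0$, that is, $-1$ is not an eigenvalue of $u$. The eigenvalues of $u$ are preserved by $\zeta \mapsto -1/\zeta$, so $\det(1-e) \neq 0$ as well. Then $\operatorname{rank}\Gamma = \deg \det P = \dim_\Q (H_K \otimes \Q) = 2d$.
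\end{proof}

The next lemma is needed only for even $d$. It also follows from the normal form of Laffey and Reams \cite{LR}.

\begin{lemma}\label{lem:scalar}
Let $e$ be a non-scalar endomorphism of a lattice $\Gamma$ of rank at least $4$. Then there are $x \in \Gamma$ and $f \in \Hom(\Gamma,\Z)$ such that $f(x)=0$, the integer $m = f(ex)$ is positive, and $e$ is scalar modulo $m$.
\end{lemma}
\begin{proof}
Among pairs with $f(x)=0$ and $f(ex)>0$, choose one minimizing $m = f(ex)$. Then $x$ and $f$ are primitive. Every functional vanishing on $x$ takes $ex$ into $m\Z$, so $x$ is an eigenvector modulo $m$. Similarly $f \circ e$ takes $\ker f$ onto $m\Z$, so $\ker f = \Z x \oplus \Gamma_0$, where $\Gamma_0 = \ker f \cap \ker (f\circ e)$ has rank at least $2$.

For each $v \in \Gamma_0$ the pair $(x+v,f)$ is also minimizing, so $x+v$ is an eigenvector modulo $m$. For distinct basis vectors $v,v'$ of $\Gamma_0$, the relation $(x+v)+(x+v')-x = x+v+v'$ forces the eigenvalues to agree. Hence $e$ is scalar modulo $m$ on $\ker f$.

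Now let $f'$ be a primitive functional vanishing on $x$ and $ex$. The pair $(x,f+f')$ is minimizing, so $e$ is scalar modulo $m$ on $\ker(f+f')$ too. The functionals $f$ and $f'$ are part of a basis, so these two kernels span $\Gamma$. Both contain $x$, so the two scalars agree.
\end{proof}

The last lemma contains the arithmetic. Its proof is a local-to-global argument of the kind used by Nikulin \cite{Nik}.

\begin{lemma}\label{lem:integer}
Let $U,W$ be integer $d \times d$ matrices such that $U^TW$ is symmetric and $\binom{U}{W}\colon \Z^d \to \Z^{2d}$ is split injective. Let $m$ be the greatest common divisor of the entries of $U$. Suppose that either
\begin{enumerate}
\item[(i)] $n = d+1$, or
\item[(ii)] $n=d$, the integer $m$ is odd, and both $-1$ and $\det W$ are squares modulo $m$.
\end{enumerate}
Then there are an integer $d \times n$ matrix $G$ and a symmetric integer $n \times n$ matrix $X$ with
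\[
\det \begin{pmatrix} U & G \\ G^TW & X \end{pmatrix} = \pm 1.
\]
\end{lemma}
\begin{proof}
We may replace $(U,W)$ by $(\alpha U\gamma,(\alpha^T)^{-1}W\gamma)$ for $\alpha,\gamma \in GL_d(\Z)$, so assume $U = U' \oplus 0$ with $\det U' \neq 0$. Symmetry of $U^TW$ makes $W$ block lower triangular, and split injectivity makes its lower right block invertible. After further column operations, $W = W' \oplus I$. A solution $(G',X')$ for $(U',W')$ gives the solution $(G' \oplus I, X' \oplus 0)$ for $(U,W)$. These steps preserve $m$ and change $\det W$ at most by a sign. So we may assume $\det U \neq 0$, provided that we allow $d=0$ in case (i).

Suppose first that $n=1$. In case (i) take $X=1$. In case (ii) we have $U = \pm m$; choose $G$ with $G^2W \equiv 1 \pmod m$ and solve $UX = G^2W-1$.

Now let $n \geq 2$. The symmetric matrix $WU^{-1}$ defines a $\Q/\Z$-valued pairing on the finite group $T = \coker U$, which is nonsingular by split injectivity. We claim that for each prime $p$, the $p$-part of $T$ is presented by a symmetric $n \times n$ matrix $C_p$ over $\Z_p$ whose determinant is $|T|$ times the square of a unit.

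If the $p$-part has $r<n$ generators, it is presented by a matrix of size $r$ over $\Z_p$ \cite{Wall63}. We add diagonal unit entries to get the right size and determinant. Otherwise we are in case (ii) and $p$ divides $m$. Then $W$ is invertible over $\Z_p$, and we take $C_p = UW^{-1}$. Its determinant is $\pm|T|/\det W$, and $\pm\det W$ is a square in $\Z_p$ by Hensel's lemma. This proves the claim.

The real forms $I_n$ and $-I_2 \oplus I_{n-2}$ both have positive determinant, and their Hasse invariants are opposite. So one of them, together with the $C_p$, satisfies the product formula. There is then a rational form with these completions, and a lattice in it whose completion at each $p$ is $C_p$ \cite[72:1 and 81:14]{OM}. A Gram matrix $C$ of this lattice is integral and presents the pairing on $T$.

Let the columns of $G$ represent the images in $T$ of the standard generators of $\coker C$. Then $X = G^TWU^{-1}G - C^{-1}$ is integral and symmetric, and the determinant in question is $\det U \cdot \det(-C^{-1}) = \pm1$.
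\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By Theorem \ref{thm:Z}, it suffices to present $\lambda_K$ by a Hermitian matrix of size $d+n$, where $n = N(d)-d$. If $d=0$ then $H_K=0$, so assume $d>0$. Let $(\Gamma,\omega,e)$ be as in Lemma \ref{lem:lattice}.

Given a Lagrangian summand $L \subset \Gamma$, choose a symplectic basis whose first $d$ vectors span $L$, and write
\[
\omega(x,y) = x^*\Omega y, \qquad \Omega = \begin{pmatrix} 0 & I \\ -I & 0\end{pmatrix}, \qquad e = \begin{pmatrix} e_{11} & e_{12} \\ e_{21} & e_{22} \end{pmatrix}.
\]
Put $U = e_{21}$ and $W = 2e_{11}-I$. The columns of $\binom{W}{2U}$ span the Lagrangian summand $uL$. Hence $U^TW$ is symmetric and $\binom UW$ is split injective.

If $d$ is odd, we take any $L$ and are in case (i) of Lemma \ref{lem:integer}. Suppose that $d$ is even. By Lemma \ref{lem:lattice}(1), $e$ is not scalar. Lemma \ref{lem:scalar} gives $x,y \in \Gamma$ with $\omega(y,x)=0$ and $\omega(y,ex) = m>0$, such that $e$ is congruent to a scalar $c$ modulo $m$. Choose $L$ to contain $x$ and $y$. Since $U$ is the matrix of $\omega(\cdot,e\,\cdot)$ on $L$, the greatest common divisor of its entries is $m$. Also $u \equiv 2c-1 \pmod{2m}$, so $(2c-1)^2 \equiv -1 \pmod{2m}$. Thus $m$ is odd, $-1$ is a square modulo $m$, and $\det W \equiv (2c-1)^d \equiv \pm 1 \pmod m$. We are in case (ii).

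In either case, let $G$ and $X$ be given by Lemma \ref{lem:integer}, and define
\[
\Theta = s\Omega eP^{-1}, \qquad \Phi = \begin{pmatrix} I & 0 \\ 0 & (1-s)G \end{pmatrix}, \qquad J = \begin{pmatrix} 0 & sG \\ G^T & -X \end{pmatrix}, \qquad B = \Phi^*\Theta\Phi + J.
\]
Expanding and using \eqref{eq:e}, we get
\[
P^*(\Theta - \Theta^* - \Omega)P = -e^T\Omega e - (e-1)^T\Omega(e-1) = 0.
\]
Also $J - J^* = -\Phi^*\Omega\Phi$. So $B$ is a Hermitian matrix of size $d+n$ over $\Q(s)$. It is the Schur complement of $P$ in the following matrix over $\Lambda$:
\[
\mathcal M = \begin{pmatrix} P & -\Phi \\ \Phi^*\Theta P & J \end{pmatrix}
= \begin{pmatrix}
I+(s-1)e_{11} & (s-1)e_{12} & -I & 0 \\
(s-1)e_{21} & I+(s-1)e_{22} & 0 & (s-1)G \\
se_{21} & se_{22} & 0 & sG \\
-(s+1)G^Te_{11} & -(s+1)G^Te_{12} & G^T & -X
\end{pmatrix}.
\]
Subtract $1-s^{-1}$ times the third block row from the second, which becomes $(0,I,0,0)$. Add $G^T$ times the first block row to the fourth, after which the only nonzero block in the third column is $-I$. Expanding along these two blocks gives
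\[
\det \mathcal M = \pm \det\begin{pmatrix} sU & sG \\ -G^TW & -X\end{pmatrix} = \pm s^d.
\]
So $\mathcal M$ is invertible over $\Lambda$. The lower right block of $\mathcal M^{-1}$ is $A = B^{-1}$, and its upper right block is $P^{-1}\Phi A$. Both therefore have entries in $\Lambda$, so $\Phi$ induces a map $\coker A \to \coker P = H_K$. This map is onto, because $(P,-\Phi)$ is. It takes $\lambda_A$ to $\lambda_K$, because $\Phi^*\Theta\Phi \equiv A^{-1}$ modulo $\Lambda$. Since $\lambda_A$ is nondegenerate, it is also injective. Thus $A$ presents $\lambda_K$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}(2)}\label{sec:lower}

We first realize the matrix \eqref{eq:A} by a knot. Equivariant surgery on the unknot was used in \cite{BCh} to realize polynomials.

\begin{lemma}\label{lem:realize}
Let $A_0$ be the linking matrix of a framed link in $S^3$ on which surgery gives $S^3$. Any Hermitian matrix $A$ over $\Lambda$ with $A \equiv A_0 \pmod z$ presents $\lambda_K$ for some strongly negative amphichiral knot $K$.
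\end{lemma}
\begin{proof}
View $S^3$ as $\R^3 \cup \{\infty\}$ with $\rho = -1$, and let $O$ be the closure of the $x$-axis. Place the given link $L$ in a small ball disjoint from $O$ and from its own image under $\rho$. Surgery on $L \cup \rho L$ gives $S^3$, and the linking matrix of $L$ in $(S^3 \setminus O)/\rho$ is $A_0$. We will change this matrix to $A$ without changing the framed isotopy class of $L \cup \rho L$ in $S^3$.

In cylindrical coordinates, $\rho(x,r,\theta) = (-x,r,\theta+\pi)$. Divide the boundary of the truncated cone $\{r \leq 3-x,\ -2 \leq x \leq 1\}$ into the disk
\[
D' = \{r = 3-x,\ -2 \leq x \leq 1,\ \varepsilon \leq \theta \leq 2\pi-\varepsilon\}
\]
and the complementary disk $D$, which consists of the two flat ends and a thin strip. Let $c$ be their common boundary, with the framing they induce. The disks $D$ and $\rho D$ are disjoint, and $D'$ misses $O$. In the infinite cyclic cover, where $\theta \in \R$, the only translates $s^kc$ with $k \neq 0$ which meet $D'$ are $sc$ and $s^{-1}c$. They meet it once each, at $x=0$ and $\theta = \pi \pm \varepsilon$. So the self-linking of $c$ is $\pm s \pm s^{-1}$. Being Hermitian, it equals $\pm z$.

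Scale this picture into a ball about the origin which misses $L$. Slide components of $L$ over $c$ or $\rho c$, along bands which avoid the interiors of $D$ and $\rho D$, and perform the symmetric slides on $\rho L$. Then discard $c$ and $\rho c$. In $S^3$ each slide is an isotopy across a parallel copy of $D$ or $\rho D$. By winding the band around $O$, a slide can add any $\pm s^k c$ to the lift of a component. So we can add $\pm z\,v^*v$ to the linking matrix, for any row vector $v$ over $\Lambda$. Both signs are available, since $(sv)^*(sv) = -v^*v$. The matrices $v^*v$, where $v$ is a standard basis vector or has the form $e_j + s^ae_k$, generate the additive group of Hermitian matrices. Repeating the construction, we reach $A$.

Now perform surgery on $L \cup \rho L$. The result is $S^3$ with an involution having two fixed points, and $O$ becomes a strongly negative amphichiral knot $K$. Since the infinite cyclic cover of the exterior of $O$ is contractible, the meridians of $L$ generate $H_K = \coker A$, and their linking matrix after surgery is $-A^{-1}$ modulo $\Lambda$. Now apply \eqref{eq:norms}.
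\end{proof}

For a connected oriented locally flat surface $F \subset B^4$ of genus $g$ bounded by $K$, let $W$ be the double cover of $B^4$ branched along $F$, so that $\partial W = \Sigma$. We use the standard facts that $H_1(W)$ is finite, $b_2(W)=2g$, the intersection form of $W$ is even, and the deck transformation acts as $-1$ on $H_2(W;\Q)$. The next lemma is a crude form of the estimate in Gilmer's theorem \cite{Gil}.

\begin{lemma}\label{lem:CG}
If $H_1(\Sigma) \to H_1(W)$ is nonzero, then $|\sigma(K,\chi)| \leq 11g+1$ for some character $\chi$ of $H_1(\Sigma)$ of prime order.
\end{lemma}
\begin{proof}
There is a character of $H_1(W)$ of prime power order whose restriction $\chi$ to $H_1(\Sigma)$ has prime order $p$. Let $X$ be the exterior of $F$, and let $X_2 \subset W$ be its double cover. Trivialize the normal bundle of $F$ so that $H_1(F) \to H_1(X)$ is zero. A character of finite order on a closed oriented surface extends over some handlebody. So we can attach the product of $S^1$ and a genus $g$ handlebody to $X_2$ along $F \times S^1$, and obtain a manifold $Z$ as in Section \ref{sec:CG}.

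The attached piece and $F \times S^1$ are acyclic with $\C(w)$ coefficients, so $H_2(Z;\C(w)) \cong H_2(X_2;\C(w))$. Reducing coefficients modulo a prime can only lower the ranks of boundary maps, and the character becomes trivial modulo the prime over $p$. Hence
\[
\dim H_2(X_2;\C(w)) \leq \dim H_2(X_2;\F_p(w)) \leq 2\dim H_2(X;\F_p) = 4g.
\]
In the same way $b_2(X_2) \leq 2 \dim H_2(X;\F_2) = 4g$. By Mayer--Vietoris, $b_2(Z) \leq 4g+g+(2g+1)$. Adding the two estimates gives the result.
\end{proof}

The map $s$ induces a lift of $\rho$ to $\Sigma$ whose square is the deck transformation. On homology, $H_1(\Sigma) = H_K/(s^2+1)H_K$ is a module over the Gaussian integers $\Z[i]$, with $i$ acting as $s$.

\begin{lemma}\label{lem:knots}
For each $d \geq 1$ there is a strongly negative amphichiral knot $K$ with $H_K \cong (\coker A_1)^d$ such that $|\sigma(K,\chi)| > 11N(d)+1$ for every character $\chi$ of $H_1(\Sigma)$ of prime order.
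\end{lemma}
\begin{proof}
Modulo $z$, the matrix $A_1$ is the linking matrix of a chain of three unknots with framings $2,0,-3$. Surgery on this chain is $(-1)$-surgery on the unknot, which is $S^3$. So Lemma \ref{lem:realize}, applied to the block sum of $d$ copies of $A_1$, gives a knot $K_0$ with the required module.

The group $H_1(\Sigma)$ is annihilated by $\det A_1(i) = 1+18i$, which has norm $325 = 5^2 \cdot 13$. So a character $\chi$ of prime order $p$ has $p \in \{5,13\}$, and $\chi(ix) = \chi(x)^a$ for all $x$, where $a=3$ if $p=5$ and $a = 5$ if $p=13$. The torus knot $T = T_{2,65}$ has $|\sigma_T(e^{2\pi i k/65})| = 2|k|$ for $|k| \leq 32$, and these signatures all have the same sign. Since $a \not\equiv \pm1 \pmod p$, it follows that
\begin{equation}\label{eq:gap}
2 \leq |\sigma_T(\chi(x)) - \sigma_T(\chi(ix))| \leq 64 \qquad \text{whenever } \chi(x) \neq 1.
\end{equation}

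Choose null-homologous curves $\eta_1,\dots,\eta_r$ in the exterior of $K_0$ whose lifts $x_1,\dots,x_r$ generate $H_1(\Sigma)$. The knot group is normally generated by a meridian, so we can take each $\eta_j$ to bound a disk made of small meridional disks joined by thin bands. By general position, these disks and their images under $\rho$ are pairwise disjoint. So the $\eta_j$ and $\rho\eta_j$ form an unlink.

Infect $K_0$ along each $\eta_j$ by the connected sum of $n_j$ copies of $T$, and symmetrically along $\rho\eta_j$ by its mirror image. The result is a strongly negative amphichiral knot $K$ with the same $\Lambda$-module as $K_0$. The lifts of $\rho\eta_j$ represent $\pm ix_j$, so \eqref{eq:Lit} gives
\[
\sigma(K,\chi) = \sigma(K_0,\chi) + 2\sum_j n_j\bigl(\sigma_T(\chi(x_j)) - \sigma_T(\chi(ix_j))\bigr).
\]
Choose the $n_j$ inductively so that
\[
n_j > 32(n_1+\dots+n_{j-1}) + 11N(d)+1 + \max_\chi |\sigma(K_0,\chi)|.
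\]
Given $\chi$, consider the largest $j$ with $\chi(x_j) \neq 1$. By \eqref{eq:gap}, the $j$-th term dominates the others and gives the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
For $d=0$ take the unknot. For $d \geq 1$, let $K$ be as in Lemma \ref{lem:knots}. Its Alexander polynomial is $(1-81z^2)^d$, where $z^2 = t-2+t^{-1}$, so $\deg \Delta_K = 2d$. By part (1), it remains to show that $K$ has no equivariant surface of genus $g<N(d)$.

We first record the structure of $H_1(\Sigma)$. As a $\Z[i]$-module it has order ideal generated by $(1+18i)^d$, and as a group it has order $325^d$. Setting $s=3$ and reducing modulo $5$ gives $z = 1$, and $A_1$ becomes
\[
\begin{pmatrix} 0&0&0\\ 0&-2&-1\\ 0&-1&-3\end{pmatrix},
\]
which has rank one over $\F_5$. Hence the $5$-part of $H_1(\Sigma)$ is $(\Z/5)^{2d}$, with $i$ acting as $3$. In particular, $H_1(\Sigma)$ cannot be generated over $\Z[i]$ by fewer than $2d$ elements.

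Suppose that $F$ is an equivariant surface of genus $g < N(d)$. By Lemmas \ref{lem:CG} and \ref{lem:knots}, the map $H_1(\Sigma) \to H_1(W)$ is zero. So $H_2(W,\Sigma) \to H_1(\Sigma)$ is onto. It also vanishes on torsion, since by duality its restriction to the torsion subgroup is $\operatorname{Ext}(H_1(W),\Z) \to \operatorname{Ext}(H_1(\Sigma),\Z)$. Let $M = H_2(W)/\text{torsion}$, with intersection form $q$ and dual lattice $M^\#$. We conclude that $H_1(\Sigma) \cong M^\#/M$, and that $q$ presents the linking pairing of $\Sigma$ up to sign.

The involution of $B^4$ lifts to an orientation-reversing homeomorphism of $W$ extending our lift to $\Sigma$. Its square is the deck transformation, as we can check on $\Sigma$. This makes $M$ a free $\Z[i]$-module of rank $g$ with $q(ix,iy) = -q(x,y)$, and the isomorphism $H_1(\Sigma) \cong M^\#/M$ is $\Z[i]$-linear. Therefore $g \geq 2d$. This is a contradiction if $d$ is even.

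So let $d$ be odd and $g=2d$. We compute the discriminant of the linking pairing on $(\Z/5)^{2d}$ in two ways. Since $-1$ is a square modulo $5$, signs will not matter.

The formula $b(x,y) = q(ix,y)+iq(x,y)$ defines a symmetric $\Z[i]$-bilinear form on $M$ whose dual lattice is again $M^\#$. So its determinant, in any $\Z[i]$-basis, is a unit times $(1+18i)^d$. Since $q$ is even, the diagonal entries of $b$ lie in the subring $\Z[2i]$, as do all squares in $\Z[i]$. Modulo $2$, the determinant of a symmetric matrix is a sum of products of diagonal entries and squares. Hence $\det b \in \Z[2i]$, and so
\[
\det b = \pm(1+18i)^d.
\]
Let $\iota \in \Z_5$ be the square root of $-1$ congruent to $3$. Then $M \otimes \Z_5$ is the orthogonal sum of the eigenspaces on which $i$ acts as $\iota$ and $-\iota$. The second is unimodular, because $i$ acts as $3$ on the $5$-part of $M^\#/M$. On the first, the Gram matrix of $q$ is obtained from that of $b$ by substituting $\iota$ for $i$ and dividing by $2\iota$. This matrix has size $2d$ and cokernel $(\Z/5)^{2d}$, so it equals $5C$ with $C$ invertible over $\Z_5$, and
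\[
\det C = \pm\frac{1}{(2\iota)^{2d}}\left(\frac{1+18\iota}{25}\right)^d, \qquad \frac{1+18\iota}{25} = \frac{13}{1-18\iota} \equiv 4 \pmod 5.
\]
Thus the discriminant is a square modulo $5$.

On the other hand, a Seifert matrix of $K$ is S-equivalent to a nonsingular one $V$, which has size $2d$ \cite{Tro}. The matrix $V+V^T$ presents the linking pairing of $\Sigma$ up to sign. Its cokernel needs $2d$ generators at the prime $5$, so $V+V^T = 5C'$ for an integer matrix $C'$, and $\det C' = \pm 325^d/25^d = \pm 13^d$. As $d$ is odd, this is not a square modulo $5$. This contradiction shows that $\wt g_4(K) = N(d)$.
\end{proof}

\end{document}
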